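\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\newcommand{\vv}{\mathrm{v}}
\newcommand{\ww}{\mathrm{w}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ric}{\mathrm{ric}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title{Weighted cscK metrics: a priori estimates for rough weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $(\vv,\ww)$-cscK metrics on a compact K\"ahler manifold of dimension $n$ and prove a priori estimates that involve no second derivative of $\vv$ and no derivative of $\ww$. The $C^0$-estimate holds when $d\log\vv$ and $\ww$ are bounded in $L^p$ for some $p>n$. In place of an entropy bound, it only asks that the volume form concentrate less than a fixed small mass. The $C^{2,\alpha}$-estimate follows if $d\log\vv$ is bounded in $L^{2p}$, and needs no further assumption for circle actions. Both estimates fail for $p=n$. We deduce an existence theorem for Sobolev weights.
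\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many canonical K\"ahler metrics are special cases of Lahdili's \emph{weighted cscK metrics} \cite{Lah19}. Their existence theory rests on a priori estimates modelled on those of Chen and Cheng \cite{CC}. Di Nezza, Jubert and Lahdili \cite{DJL1,DJL2}, and independently Han and Liu \cite{HL}, proved such estimates in terms of the entropy when the first weight is log-concave. Jubert and Pan \cite{JP} recently removed log-concavity. Their integral Laplacian estimate depends on the $C^2$-norm of the logarithm of the first weight and on the sup-norm of the second. The gradient estimate of \cite{DJL1} also uses the derivative of the second weight.

This paper asks how much of this information is needed. We lower the regularity of both weights to a Sobolev scale, and we replace the entropy bound by a non-concentration condition.

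\subsection{Weighted cscK problem}
Throughout, $(X,\omega_0)$ is a compact connected K\"ahler manifold of dimension $n\ge2$, and $\T\subset\mathrm{Aut}_{\mathrm{red}}(X)$ is a compact $r$-dimensional torus preserving $\omega_0$. We fix a Euclidean norm on its Lie algebra $\mathfrak t$ and an orthonormal basis $(\xi_a)$. A \emph{potential} is a smooth $\T$-invariant function $\varphi$ with $\omega_\varphi=\omega_0+dd^c\varphi>0$ and $\sup_X\varphi=0$. We write $\nu_\varphi$ for the probability measure proportional to $\omega_\varphi^n$.

The moment map $\mu_\varphi=\mu_0+d^c\varphi$ has image a polytope $P\subset\mathfrak t^*$. Both $P$ and the Duistermaat--Heckman measure $m=(\mu_\varphi)_*\nu_\varphi$ are independent of $\varphi$ \cite[Lemmas 1 and 2]{Lah19}. The measure $m$ has a bounded density \cite{DH}, so $L^p(m)$-norms are dominated by the usual $L^p(P)$-norms.

For a smooth weight $\vv>0$ on $P$, the weighted scalar curvature is
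\[
\Scal_\vv(\omega_\varphi)=\vv(\mu_\varphi)\Scal(\omega_\varphi)-2\Delta_\varphi\vv(\mu_\varphi)+\sum_{a,b}\vv_{,ab}(\mu_\varphi)g_\varphi(\xi_a,\xi_b).
\]
The metric $\omega_\varphi$ is \emph{$(\vv,\ww)$-cscK} if $\Scal_\vv(\omega_\varphi)=\ww(\mu_\varphi)$. We set
\[
F=\log\Big(\vv(\mu_\varphi)\frac{\omega_\varphi^n}{\omega_0^n}\Big),\qquad \Ent(\varphi)=\int_X\log\frac{\omega_\varphi^n}{\omega_0^n}\,d\nu_\varphi .
\]

\subsection{Main results and strategy of the proof}
Fix $p>n$ and $K\geq1$. We consider pairs $(\vv,\varphi)$ such that
\begin{equation}\label{H}
K^{-1}\le\vv\le K,\qquad \|d\log\vv\|_{L^p(m)}\le K,\qquad\|\Scal_\vv(\omega_\varphi)\|_{L^p(\nu_\varphi)}\le K .
\end{equation}
For a $(\vv,\ww)$-cscK metric the last condition reads $\|\ww\|_{L^p(m)}\le K$. The first result is the $C^0$-estimate.

\begin{mainthm}\label{A}
There is $\delta>0$, depending only on $(X,\omega_0,\T)$, $p$ and $K$, with the following property. If \eqref{H} holds and
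\begin{equation}\label{NC}
\nu_\varphi\big(\{\omega_\varphi^n>M\omega_0^n\}\big)\le\delta
\end{equation}
for some $M\geq1$, then
\[
\|\varphi\|_{C^0}+\|F\|_{C^0}+\|\Lambda_\varphi(\omega_0)\|_{L^p}\le C,
\]
where $C$ depends only on $(X,\omega_0,\T)$, $p$, $K$ and $M$.
\end{mainthm}

For $M>1$ the left-hand side of \eqref{NC} is at most $(\Ent(\varphi)+e^{-1})/\log M$. Hence an entropy bound implies \eqref{NC} for a controlled $M$, and so does an upper bound on $F$. Theorem \ref{A} says that a blow-up must carry a definite amount of volume. The second result is the $C^2$-estimate.

\begin{mainthm}\label{B}
In the setting of Theorem \ref{A}, assume one of the following:
\begin{enumerate}
\item[(i)] $\|d\log\vv\|_{L^{2p}(m)}\le K$;
\item[(ii)] $\vv$ is a function of $\langle\cdot,\xi\rangle$ for a fixed $\xi\in\mathfrak t\setminus\{0\}$. This is automatic if $\T$ is a circle.
\end{enumerate}
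Then there are $C$ and $\alpha>0$, depending only on the same data (and on $\xi$), such that
\[
C^{-1}\omega_0\le\omega_\varphi\le C\omega_0,\qquad\|\varphi\|_{C^{2,\alpha}}\le C .
\]
In case {\rm(i)} we also have $\|F\|_{W^{2,p}}+\|\varphi\|_{W^{3,2p}}\le C$. In particular $|dF|_\varphi\le C$ if $p>2n$.
\end{mainthm}

These statements contain Theorems A and B of \cite{DJL1} and Theorem A of \cite{JP}. They show, for instance, that the metric is controlled by the entropy, the Lipschitz norm of $\log\vv$ and the sup-norm of $\ww$. The exponent $p$ cannot be lowered.

\begin{mainthm}\label{C}
\begin{enumerate}
\item On $\mathbb{CP}^n$ with a circle action there are $(1,\ww_j)$-cscK metrics such that $\ww_j$ tends to a constant in $L^n(m)$, $\Ent(\varphi_j)\to0$ and $\sup F_j\to\infty$. So Theorems \ref{A} and \ref{B} are false for $p=n$.
\item The constant $\delta$ in Theorem \ref{A} cannot be chosen independently of $K$.
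\item On any toric manifold there are a metric $\omega_0$, a smooth weight $\ww$ and $(\vv_j,\ww)$-cscK metrics such that $\vv_j\to1$ in $C^0\cap W^{1,n}(P)$, $F_j\equiv0$ and $\sup\Lambda_0(\omega_{\varphi_j})\to\infty$.
\end{enumerate}
\end{mainthm}

One would like Theorem \ref{B} under \eqref{H} and \eqref{NC} alone, for every torus. We prove this for circle actions and, more generally, for weights of one variable. For other weights we fall short: the critical Sobolev exponent for $\vv$ is at most $2n$, it is at least $n$ on toric manifolds, and we do not determine it.

As an application, Theorem \ref{t:exist} shows that coercivity of the relative weighted Mabuchi energy yields a weighted extremal metric when $\vv\in W^{1,2p}(P)$ and $\ww\in L^p(P)$. This extends the existence theorem of \cite{DJL2,HL,JP} beyond smooth weights.

We now describe the proof and what it borrows. The $C^0$-estimate uses an auxiliary Monge--Amp\`ere equation, as in \cite{CC,DD,GPT}. Our auxiliary measure is concentrated on a superlevel set, and this lets it absorb unbounded terms. For the second order estimate we use the Chern--Lu inequality, which Jubert and Pan \cite{JP} brought to the weighted problem. They expand $dd^c\log\vv(\mu_\varphi)$ and bound the Hessian of $\log\vv$. We keep this term in divergence form, so that only $d\log\vv$ appears. The test functions are variants of those in \cite{CC}, and the iteration uses the uniform Sobolev inequality of \cite{GPSS,GT}. Case (ii) rests on a Hardy-type inequality along the moment map.

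For $\vv=1$ and bounded entropy, $L^p$ bounds on the scalar curvature were studied in \cite{Sey,LS} and, for $p>n$ along the Calabi flow, in \cite{LZZ}. We claim no novelty for that special case. Condition (i) is analogous to the condition of Chen and He \cite{CH} for the Monge--Amp\`ere equation.

\subsection{Notations}
The conventions are those of \cite{DJL1}: $dd^c=2i\partial\bar\partial$, $\Lambda_\varphi$ is the trace with respect to $\omega_\varphi$, and $\Delta=\Delta_\varphi=\Lambda_\varphi dd^c$ is the Riemannian Laplacian. Norms, gradients and divergences refer to $g_\varphi$ unless they carry the index $0$. Integrals and norms $\|\cdot\|_q$ refer to $\nu_\varphi$ unless stated otherwise. The letters $c,C,N$ denote positive constants that may change from line to line. They depend only on the data of the statement being proved.

\subsection{Organisation of the paper}
Sections \ref{s:pre} and \ref{s:sys} collect the tools and the basic differential inequalities. Sections \ref{s:c0}, \ref{s:int} and \ref{s:c2} prove Theorems \ref{A} and \ref{B}. Section \ref{s:ex} proves Theorem \ref{C}, and Section \ref{s:exist} treats existence. The inequality needed for case (ii) is in Appendix \ref{s:app}.

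\section{Preliminaries in pluripotential theory}\label{s:pre}

We use three classical results.

\begin{theorem}\label{t:class}
\begin{enumerate}
\item {\rm(Yau \cite{Yau})} If $\Phi>0$ is smooth and $\int\Phi^nd\nu_\varphi=1$, there is a unique smooth $\psi$ with $\omega_\psi>0$, $\sup\psi=0$ and $\omega_\psi^n=\Phi^n\omega_\varphi^n$.
\item {\rm(Skoda, Tian; see \cite[Theorem 8.11]{GZ})} There are $\alpha_0\in(0,1]$ and $C$ such that $\int e^{-\alpha_0\psi}d\nu_0\le C$ for all $\omega_0$-psh functions $\psi$ with $\sup\psi=0$.
\item {\rm(Ko\l odziej \cite{Kol})} For $s>1$, the oscillation of a K\"ahler potential $\psi$ is bounded in terms of $\omega_0$, $s$ and the $L^s(\nu_0)$-norm of $\omega_\psi^n/\omega_0^n$.
\end{enumerate}
\end{theorem}

In (1), $\psi$ is $\T$-invariant if $\Phi$ is. The arithmetic-geometric mean inequality gives $\Lambda_\varphi(\omega_\psi)\ge n\Phi$.

The next lemma is a form of the Sobolev inequality of \cite{GPSS,GT}. We include a short proof.

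\begin{lemma}\label{l:sob}
Assume that $|\log(\omega_\varphi^n/\omega_0^n)|$ is bounded by a given constant. Let $s>n$, $\chi=1+\frac1n$ and $\eps\in(0,1)$. For all smooth $\eta$ and all $U\ge0$,
\begin{align}
\|\eta^2\|_\chi&\le C\int(|d\eta|^2+\eta^2),\label{sob1}\\
\int U\eta^2&\le\eps\int|d\eta|^2+C\big(1+\|U\|_s/\eps\big)^N\int\eta^2 .\label{sob2}
\end{align}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{sob0}
\int U\eta^2\le C\|U\|_s\int(|d\eta|^2+\eta^2).
\end{equation}
We may take $U$ smooth with $\|U\|_s=1$. Solve $\omega_\psi^n=\Phi^n\omega_\varphi^n$ with $\Phi=(1+U)/\|1+U\|_n\ge U/2$. By Ko\l odziej's estimate, $\theta=\psi-\varphi$ is bounded. Moreover $\Delta\theta\ge nU/2-n$, and
\[
\int e^\theta\eta^2\Delta\theta=-\int e^\theta\big(\eta^2|d\theta|^2+2\eta\langle d\eta,d\theta\rangle\big)\le\int e^\theta|d\eta|^2 .
\]
This proves \eqref{sob0}. Taking $s=n+1$, duality gives \eqref{sob1}. For \eqref{sob2}, fix $s_1\in(n,s)$ and write $U\le\lambda+U\mathbf 1_{\{U>\lambda\}}$. The last function has $L^{s_1}$-norm at most $\|U\|_s^{s/s_1}\lambda^{1-s/s_1}$. Apply \eqref{sob0} to it with the exponent $s_1$, choosing $\lambda$ so that the resulting constant is $\eps$.
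\end{proof}

\section{The elliptic system and its barriers}\label{s:sys}

We set
\begin{gather*}
S=\Lambda_\varphi(\omega_0),\qquad f=\log\vv(\mu_\varphi),\qquad b=|d\log\vv|(\mu_\varphi),\\
Z=\nabla f=-\sum_a(\log\vv)_{,a}(\mu_\varphi)J\xi_a,\qquad V=1+b+\frac{|\Scal_\vv(\omega_\varphi)|}{\vv(\mu_\varphi)} .
\end{gather*}
Then $|Z|_0\le Cb$, and \eqref{H} gives $\|V\|_p\le 3K^2$. The weighted Laplacian $L=\Delta+\langle Z,\nabla\cdot\rangle$ is symmetric for the measure $e^f\nu_\varphi$. By \cite[Section 3]{DJL1}, every potential satisfies
\begin{equation}\label{system}
LF=-\frac{\Scal_\vv(\omega_\varphi)}{\vv(\mu_\varphi)}+2\Lambda_\varphi\Ric(\omega_0)-\sum_a(\log\vv)_{,a}(\mu_\varphi)\Delta_0\mu_0^a .
\end{equation}
Hence
\begin{equation}\label{LF}
|LF|\le C_0(S+V).
\end{equation}
For any potential $\psi$ we have
\begin{equation}\label{Lpsi}
L\psi=\Lambda_\varphi(\omega_\psi)-S+\langle d\log\vv(\mu_\varphi),\mu_\psi-\mu_0\rangle ,
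\end{equation}
and the last term is at most $\mathrm{diam}(P)\,b$ in absolute value. Put $A=C_0+1$. Taking $\psi=\varphi$ in \eqref{Lpsi}, we find
\begin{equation}\label{barrier}
L(\pm F-A\varphi)\ge S-C_1V .
\end{equation}
The constants $C_0$ and $C_1$ depend only on $(X,\omega_0,\T)$.

\section{$C^0$-estimates}\label{s:c0}

In this section we bound $\varphi$ and $F$. The main step is a maximum principle that tolerates an unbounded right-hand side.

\begin{lemma}\label{l:max}
There are $\delta_0>0$ and $C$, depending only on $(X,\omega_0,\T)$, with the following property. Let $u$ be one of the functions $\pm F-A\varphi$, and suppose that $\int_{\{u\ge t\}}V^n\le\delta_0$ for some $t\in\mathbb R$. Then there is a potential $\psi$ with
\[
u+\tfrac{\alpha_0}2\psi\le t,\qquad\omega_\psi^n\le CV^n\omega_\varphi^n .
\]
\end{lemma}

\begin{proof}
Put $\eps=\alpha_0/2$. If $\omega_\psi^n=\Phi^n\omega_\varphi^n$, then \eqref{Lpsi} and \eqref{barrier} give
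\[
L(u+\eps\psi)\ge\eps n\Phi-C_2V .
\]
Let $\kappa=1+C_2/(\eps n)$ and $\delta_0=\kappa^{-n}/2$. Multiply $\kappa V$ by a cutoff function of $u$ that equals $1$ on $\{u\ge t\}$ and is supported close to that set, and approximate the product uniformly from above. This gives a smooth invariant $\Phi_0$ with
\[
0<\Phi_0\le\kappa V+1,\qquad \Phi_0\ge\kappa V\ \text{ on }\{u\ge t\},\qquad\int\Phi_0^n\le1 .
\]
Add a constant in $[0,1]$ to obtain $\Phi$ with $\int\Phi^n=1$, and let $\psi$ be the corresponding potential. At a maximum point of $u+\eps\psi$ we have $\Phi<\kappa V$, so $u<t$ there. Since $\psi\le0$, the lemma follows.
\end{proof}

\begin{theorem}\label{t:c0}
There is $\delta$ as in Theorem \ref{A} such that \eqref{H} and \eqref{NC} imply $|\varphi|+|F|\le C$.
\end{theorem}

\begin{proof}
By H\"older's inequality, $\int_EV^n\le(3K^2)^n\nu_\varphi(E)^{1-n/p}$. Choose $\delta$ so that this is at most $\delta_0$ whenever $\nu_\varphi(E)\le2\delta$. Write $\rho=\omega_\varphi^n/\omega_0^n$.

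First take $u=F-A\varphi$. Splitting $X$ according to whether $\rho>M$, we get
\[
\nu_\varphi(\{u\ge t\})\le\delta+M\nu_0\big(\{-A\varphi\ge t-\log(KM)\}\big).
\]
By Theorem \ref{t:class}(2), this is at most $2\delta$ for a controlled $t$. Lemma \ref{l:max} gives $F\le t-\frac{\alpha_0}2\psi$. Thus $\rho$ is bounded in $L^2(\nu_0)$, and $\varphi$ is bounded by Ko\l odziej's estimate. For $1<s<p/n$,
\[
\int(V^n\rho)^sd\nu_0\le\Big(\int V^p\rho\,d\nu_0\Big)^{ns/p}\Big(\int\rho^{s^*}d\nu_0\Big)^{1-ns/p},\qquad s^*=\frac{s(p-n)}{p-ns}.
\]
When $s$ is close to $1$ we have $s^*\le2$, so the right-hand side is bounded. Ko\l odziej's estimate then bounds $\psi$, and therefore $F\le C$.

Now take $u=-F-A\varphi$. On $\{u\ge t\}$ we have $\rho\le Ce^{-t}$, so $\nu_\varphi(\{u\ge t\})\le2\delta$ for a controlled $t$. The potential given by Lemma \ref{l:max} has density at most $CV^n\rho$, which is bounded in $L^{p/n}(\nu_0)$. This potential is therefore bounded, and $-F\le C$.
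\end{proof}

From now on the measures $\nu_0$, $\nu_\varphi$ and $e^f\nu_\varphi$ are uniformly comparable, Lemma \ref{l:sob} applies, and
\begin{equation}\label{traces}
S\ge c,\qquad c\le\Lambda_0(\omega_\varphi)\le CS^{n-1}.
\end{equation}

\section{Integral $C^2$-estimates}\label{s:int}

In this section we finish the proof of Theorem \ref{A} and establish the following bound.

\begin{theorem}\label{t:int}
Under the assumptions of Theorem \ref{B}, for every $q<\infty$ we have $\|S\|_q+\|\Lambda_0(\omega_\varphi)\|_q\le C_q$.
\end{theorem}

We begin with an integrated Chern--Lu inequality in which $\vv$ is differentiated only once.

\begin{lemma}\label{l:CL}
Let $\lambda\in\{0,A\}$, $u=F-\lambda\varphi$ and $Q=|du|^2+|Z|_0^2/S$. For $q\ge1$ and a smooth function $\tau$, put $U=q\log S+\tau$. Then
\begin{equation}\label{CL}
\int e^{U+f}\Big(\tfrac12|dU|^2+L\tau\Big)\le\int e^{U+f}\Big(15q^2Q+3Q^{1/2}|d\tau|+C_3qS\Big),
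\end{equation}
where $C_3$ does not depend on $q$ or $\tau$.
\end{lemma}

\begin{proof}
Let $\sigma=\log S$. We normalize the inner product on $(1,1)$-forms by $\langle\omega_\varphi,\cdot\rangle=\Lambda_\varphi$. The Chern--Lu inequality \cite[Proposition 7.2]{Rub} states that
\[
\Delta\sigma\ge\frac{2\langle\Ric(\omega_\varphi),\omega_0\rangle}S-CS,
\]
where $C$ depends on an upper bound for the bisectional curvature of $\omega_0$. With $G=u-f$ we have
\[
2\Ric(\omega_\varphi)=2\Ric(\omega_0)-dd^cG-\lambda(\omega_\varphi-\omega_0).
\]
Since $|\omega_0|\le S$ and $S\ge c$, it follows that $\Delta\sigma\ge-\langle dd^cG,\omega_0\rangle/S-CS$.

Let $h$ be the endomorphism of $TX$ defined by $g_0=g_\varphi(h\cdot,\cdot)$. Because $\omega_0$ is closed, $\nabla_jh_{k\bar l}=\nabla_kh_{j\bar l}$, and so $\dv h=dS$. Therefore
\[
\langle dd^cG,\omega_0\rangle=\mathrm{tr}(h\nabla^2G)=\dv(h\nabla G)-\langle\nabla S,\nabla G\rangle .
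\]
Set $k=h/S$ and $Y=k\nabla G$. Dividing by $S$ gives
\[
\Delta\sigma\ge-\dv Y+\langle\nabla G-Y,\nabla\sigma\rangle-CS.
\]
Adding $\langle Z,\nabla\sigma\rangle$ and using $\nabla G+Z=\nabla u$, we obtain
\begin{equation}\label{CLdiv}
L\sigma\ge-e^{-f}\dv(e^fY)+\langle Y,Z\rangle+\langle\nabla u-Y,\nabla\sigma\rangle-C_3S .
\end{equation}
We have $0\le k\le1$ and $|k^{1/2}Z|^2=|Z|_0^2/S$. Hence $|k^{1/2}\nabla G|\le(2Q)^{1/2}$, which gives
\[
|Y|\le(2Q)^{1/2},\qquad|\langle Y,Z\rangle|\le2Q,\qquad|\nabla u-Y|\le3Q^{1/2}.
\]
Multiply \eqref{CLdiv} by $qe^{U+f}$ and integrate. Since $q\nabla\sigma=\nabla U-\nabla\tau$, the left-hand side becomes $-\int e^{U+f}(|dU|^2+L\tau)$. Thus
\[
\int e^{U+f}(|dU|^2+L\tau)\le\int e^{U+f}\Big((\sqrt2q+3)Q^{1/2}|dU|+2qQ+3Q^{1/2}|d\tau|+C_3qS\Big).
\]
The first term on the right is at most $\frac12|dU|^2+13q^2Q$, and \eqref{CL} follows.
\end{proof}

\begin{prop}\label{p:main}
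Assume \eqref{H} and \eqref{NC}, and let $u=F-A\varphi$. For each $q\ge1$ there is a smooth function $\tau$ with $|\tau|\le C_q$ and $|d\tau|\le C_q|du|$ such that $U=q\log S+\tau$ satisfies
\begin{equation}\label{mainineq}
\int e^U\big(|dU|^2+|du|^2+S\big)\le C_q\int e^U\Big(V+\frac{|Z|_0^2}S\Big).
\end{equation}
\end{prop}

\begin{proof}
Take $\tau=e^{a(u-\inf u)}\ge1$, where $a^2\ge15q^2+3a+1$ and $a\ge C_3q+1$. By \eqref{barrier},
\[
L\tau\ge a^2\tau|du|^2+a\tau(S-C_1V).
\]
Also $3Q^{1/2}|d\tau|\le3a\tau Q$. Insert both inequalities in \eqref{CL}. By the choice of $a$, the terms in $|du|^2$ and $S$ on the right are absorbed, and each remains on the left with coefficient at least $1$. Theorem \ref{t:c0} bounds $\tau$, which completes the proof.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{A}]
Taking $q=p-1$ in \eqref{mainineq} gives
\[
\int S^p\le C\int(VS^{p-1}+b^2S^{p-2}).
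\]
By Young's inequality, $\|S\|_p\le C\|V\|_p$.
\end{proof}

The extra assumption of Theorem \ref{B} enters the second order estimate through the next lemma.

\begin{lemma}\label{l:drift}
Under the assumptions of Theorem \ref{B}, for each $\eps\in(0,1)$ there is a function $V_\eps\ge0$ with $\|V_\eps\|_p\le C\eps^{-N}$ such that, for all smooth $\Theta$ and $\eta$,
\begin{align}
\int|Z|_0^2e^\Theta&\le\int\big(\eps|d\Theta|^2+V_\eps\big)Se^\Theta,\label{drift1}\\
\int|Z|^2\eta^2&\le\eps\int\big(|d\eta|^2+|dF|^2\eta^2\big)+\int V_\eps\Lambda_0(\omega_\varphi)\eta^2 .\label{drift2}
\end{align}
\end{lemma}

\begin{proof}
In case (i) take $V_\eps=Cb^2$, and use $S\ge c$ and $|Z|^2\le\Lambda_0(\omega_\varphi)|Z|_0^2$. Case (ii) is proved in Appendix \ref{s:app}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:int}]
Apply \eqref{drift1} with $\Theta=U-\log S=(1-\frac1q)U+\frac\tau q$. Then $|d\Theta|^2\le C_q(|dU|^2+|du|^2)$. For $\eps$ small in terms of $q$, inequality \eqref{mainineq} therefore gives
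\[
\int|d\eta|^2\le C_q\int(V+V_\eps)\eta^2,\qquad\eta=e^{U/2}.
\]
Since $p>n$, \eqref{sob2} yields $\int|d\eta|^2\le C_q\int\eta^2$. By \eqref{sob1}, $\|S\|_{q\chi}\le C_q\|S\|_q$. Starting from $\|S\|_1=n$, finitely many steps reach any exponent. The bound for $\Lambda_0(\omega_\varphi)$ follows from \eqref{traces}.
\end{proof}

\section{$C^2$-estimates}\label{s:c2}

We now prove Theorem \ref{B}. Fix $s\in(n,p)$. By Theorem \ref{t:int} and H\"older's inequality,
\begin{equation}\label{Ls}
\|V+S\|_s\le C,\qquad\|V_\eps\Lambda_0(\omega_\varphi)\|_s\le C\eps^{-N}.
\end{equation}
The key step is an integral bound for the gradient of $F$.

\begin{prop}\label{p:grad}
We have $\int|dF|^{2s}\le C$.
\end{prop}

\begin{proof}
Following \cite{CC}, we work with $\Gamma=1+e^{F/2}|dF|^2$. Superscripts $\pm$ denote the $J$-invariant and $J$-anti-invariant parts of a symmetric tensor. Put
\[
\mathcal A=\nabla^2F+\tfrac12(dF\otimes dF)^-,
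\]
so that
\[
2|\mathcal A|^2=2|\nabla^2F|^2+2(\nabla^2F)^-(\nabla F,\nabla F)+\tfrac14|dF|^4.
\]
Bochner's formula and the identity $\ric_\varphi=\ric_0-(\nabla^2F)^++(\nabla^2f)^+$ give
\begin{equation}\label{boch}
\begin{split}
e^{-F/2}\Delta\Gamma={}&2|\mathcal A|^2+2\langle dF,d\Delta F\rangle+\tfrac12|dF|^2\Delta F+2\,\ric_0(\nabla F,\nabla F)\\
&+\nabla^2f(\nabla F,\nabla F)+\nabla^2f(J\nabla F,J\nabla F).
\end{split}
\end{equation}
Let $q=s-1>1$ and $D=V+S+|Z|\Gamma^{1/2}$. By \eqref{LF}, $|\Delta F|\le CD$. Set
\[
I_1=\int\big(\Gamma^{q-2}|d\Gamma|^2+\Gamma^{q-1}|\mathcal A|^2\big),\qquad I_2=\int\Gamma^{q+1},\qquad I_3=\int D^2\Gamma^{q-1}.
\]

Multiply \eqref{boch} by $\zeta=\Gamma^{q-1}e^{F/2}$ and integrate. The left-hand side gives $-(q-1)\int\Gamma^{q-2}|d\Gamma|^2$. We remove the derivatives of $\Delta F$ and of $Z$ by integrating by parts. For $W\in\{\nabla F,J\nabla F\}$,
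\begin{gather*}
\int\zeta\langle dF,d\Delta F\rangle=-\int\Delta F\,\dv(\zeta\nabla F),\\
\int\zeta\,\nabla^2f(W,W)=-\int\big\langle Z,\ \dv(\zeta W)W+\zeta\nabla_WW\big\rangle .
\end{gather*}
Since $|W|\le C\Gamma^{1/2}$ and $|\nabla W|\le|\mathcal A|+C\Gamma$, we have
\[
|\dv(\zeta W)|+\zeta|\nabla W|\le C\big(\Gamma^{q-3/2}|d\Gamma|+\Gamma^{q-1}|\mathcal A|+\Gamma^q\big).
\]
Also $|\ric_0(\nabla F,\nabla F)|\le CS\Gamma$. Altogether,
\begin{equation}\label{I1}
I_1\le C\int D\big(\Gamma^{q-3/2}|d\Gamma|+\Gamma^{q-1}|\mathcal A|+\Gamma^q\big)\le CI_3^{1/2}(I_1+I_2)^{1/2}.
\end{equation}

Next we use that $F$ is bounded and that $D\ge1$:
\[
I_2\le\int\Gamma^q+C\int\Gamma^q|dF|^2=\int\Gamma^q-C\int F\dv(\Gamma^q\nabla F)\le CI_2^{1/2}\big(I_1^{1/2}+I_3^{1/2}\big).
\]
So $I_2\le C(I_1+I_3)$. Combined with \eqref{I1}, this gives
\[
I_1+I_2\le CI_3\le C\int(V+S)^2\Gamma^{q-1}+C\int|Z|^2\Gamma^q .
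\]
By \eqref{drift2} with $\eta=\Gamma^{q/2}$, the last integral is at most $C\eps(I_1+I_2)+\int V_\eps\Lambda_0(\omega_\varphi)\Gamma^q$. Fix $\eps$ small. Young's inequality and \eqref{Ls} then give
\[
I_2\le C\int\big(V+S+V_\eps\Lambda_0(\omega_\varphi)\big)^{q+1}\le C .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Here the constants do not depend on $q$. Apply Lemma \ref{l:CL} with $\lambda=0$ and $\tau=0$, and put $\eta=S^{q/2}$. Since $|Z|_0^2\le S|Z|^2$,
\[
\int|d\eta|^2\le Cq^2\int\big(|dF|^2+|Z|^2+S\big)\eta^2 .
\]
Using \eqref{drift2} with $\eps=c/q^2$, we get
\[
\int|d\eta|^2\le Cq^2\int\big(|dF|^2+S+V_\eps\Lambda_0(\omega_\varphi)\big)\eta^2 .
\]
By \eqref{Ls} and Proposition \ref{p:grad}, the function in brackets has $L^s$-norm at most $Cq^N$. Lemma \ref{l:sob} now gives $\|S\|_{q\chi}\le(Cq^N)^{1/q}\|S\|_q$. Iterating over $q=\chi^j$, $j\geq 0$, we obtain $\sup S\le C$. By \eqref{traces}, $\omega_\varphi$ and $\omega_0$ are uniformly equivalent.

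Since $2s>2n$, Proposition \ref{p:grad} and Morrey's inequality bound $F$ in a H\"older space. The same holds for $f$. In case (i) this follows from $|df|\le Cb\in L^{2p}$. In case (ii) it follows from \eqref{holder} below, because $\mu_\varphi$ is now uniformly Lipschitz. Thus $\omega_\varphi^n=e^{F-f}\omega_0^n$ has a H\"older right-hand side and $\Delta_0\varphi$ is bounded. Under these two conditions the theorem of Wang \cite{Wang} gives $\|\varphi\|_{C^{2,\alpha}}\le C$.

Finally, assume (i). The operator $\Delta$ now has H\"older coefficients, and $\Delta F=LF-dF(Z)$. The Calder\'on--Zygmund and Gagliardo--Nirenberg inequalities give
\[
\|F\|_{W^{2,p}}\le C+C\|b\|_{2p}\|dF\|_{2p}\le C+C\|F\|_{C^0}^{1/2}\|F\|_{W^{2,p}}^{1/2}.
\]
Hence $F$ is bounded in $W^{2,p}$ and $F-f$ is bounded in $W^{1,2p}$. Differentiating the Monge--Amp\`ere equation once and applying the Calder\'on--Zygmund estimate again bounds $\varphi$ in $W^{3,2p}$.
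\end{proof}

\section{Optimality of the assumptions}\label{s:ex}

\begin{proof}[Proof of Theorem \ref{C}]
For (1) and (2) we use Calabi's ansatz. Let the circle act by scalar multiplication on $\mathbb C^n\subset\mathbb{CP}^n$. A $U(n)$-invariant metric is described by its moment map $y\in[0,1]$, a function of $x=\log|z|$, through the profile $\Theta(y)=dy/dx$. We have $m=ny^{n-1}dy$ and
\[
\Scal=\frac{2n(n-1)}y-\frac{(y^{n-1}\Theta)''}{y^{n-1}} .
\]
The Fubini--Study metric $\omega_0$ has profile $\Theta_0=2y(1-y)$.

Given $a\in C_c^\infty(0,1)$ with $0\le a<1$, let $\omega$ be the metric with profile $\Theta_0(1-a)$ that equals $\omega_0$ where $y>\max\operatorname{supp}a$. It is $(1,\ww)$-cscK for
\[
\ww=2n(n+1)+y^{1-n}(y^{n-1}\Theta_0a)''.
\]
Integrating $dx=dy/\Theta$ shows that $\omega^n\le\gamma^n\omega_0^n$, with equality at the origin, where
\[
\log\gamma=\int_0^1\frac{a\,dy}{(1-a)y(1-y)} .
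\]

(1) Let $\zeta\not\equiv0$ be smooth, supported in $(1,2)$, with $0\le\zeta\le1$. For $j\geq2$ take $a_j=j^{-3/4}\zeta(j^{-1}\log\frac1y)$. Then $|\ww_j-2n(n+1)|\le Cj^{-3/4}/y$ on $[e^{-2j},e^{-j}]$, and this difference vanishes elsewhere. So
\[
\int|\ww_j-2n(n+1)|^ndm\le Cj^{1-3n/4}\to0 .
\]
On the other hand $\log\gamma_j$ is comparable to $j^{1/4}$. Hence $\sup F_j=n\log\gamma_j\to\infty$, while $\Ent(\varphi_j)\le Cj^{1/4}e^{-nj}\to0$.

(2) Given $\delta\in(0,1)$, let $\zeta$ be smooth, supported in $(0,\delta^{1/n})$, with $0\le\zeta\le1$ and $\zeta=1$ on some interval. Take $a_j=(1-\frac1j)\zeta$. The weights $\ww_j$ are uniformly bounded, and \eqref{NC} holds with $M=1$. However $\gamma_j\to\infty$.

(3) A toric metric is given by a symplectic potential $u$ on $P$. The logarithmic coordinates are $x=\nabla u(y)$, the metric in these coordinates is $(D^2u)^{-1}$, and $\Scal_\vv=-\sum(\vv u^{ab})_{,ab}$ \cite{Lah19}. Choose $\omega_0$ so that its symplectic potential $u_0$ has constant Hessian $H_0$ near an interior point of $P$, which we take as origin. Put $\ww=-\sum(u_0^{ab})_{,ab}$.

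Let $H_1$ be any positive definite matrix with $\det H_1=\det H_0$. Let $H(t)$ be a smooth path of such matrices, equal to $H_0$ for $t\le1$ and to $H_1$ for $t\ge2$. Define
\[
u_j=u_0+\tfrac12\big\langle\big(H(j^{-1}\log\tfrac1{|y|})-H_0\big)y,y\big\rangle,\qquad\vv_j=\frac{\det D^2u_j}{\det D^2u_0}.
\]
On the annulus $e^{-2j}\le|y|\le e^{-j}$ we have $D^2u_j=H+O(1/j)$ and $D^3u_j=O(1/(j|y|))$. For large $j$ the function $u_j$ is therefore a symplectic potential. Moreover $\vv_j=1+O(1/j)$ and $\int_P|d\vv_j|^n=O(j^{1-n})$.

Near the origin, $\vv_ju_j^{ab}$ is a constant multiple of the cofactor matrix of $D^2u_j$, which is divergence free. So $\Scal_{\vv_j}=0=\ww$ there, and elsewhere nothing has changed. The maps $\nabla u_j$ and $\nabla u_0$ send $\{|y|\le e^{-j}\}$ onto the same set. It follows that the volume ratio is $1/\vv_j$, that is, $F_j\equiv0$. At $x=\nabla u_0(0)$ the two metrics are given by $H_1^{-1}$ and $H_0^{-1}$. Letting $H_1$ degenerate and taking a diagonal sequence proves (3).
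\end{proof}

\section{Existence for Sobolev weights}\label{s:exist}

In this section $\T$ is a maximal torus and $p>n$. Let $\vv\in W^{1,2p}(P)$ and $\ww\in L^p(P)$ be positive. Note that $\vv$ is continuous, since $2p>r$. The extremal affine function $\ell$ is defined by
\[
\int(\ww\ell\ell')(\mu_0)\,d\nu_0=\int\Scal_\vv(\omega_0)\,\ell'(\mu_0)\,d\nu_0\qquad\text{for all affine }\ell'.
\]
By \eqref{system} and an integration by parts, the right-hand side involves only $\vv$ and $d\vv$. Thus $\ell$ is well defined and depends continuously on $(\vv,\ww)$.

For smooth weights, the relative weighted Mabuchi energy is given, up to normalization, by the Chen--Tian formula \cite{Lah19}:
\begin{equation}\label{CT}
\begin{split}
\M(\varphi)=\int Fe^Fd\nu_0+\int_0^1\!\!\int\varphi\Big(&(\ww\ell)(\mu_{t\varphi})-2\vv(\mu_{t\varphi})\Lambda_{t\varphi}\Ric(\omega_0)\\
&+\sum_a\vv_{,a}(\mu_{t\varphi})\Delta_0\mu_0^a\Big)d\nu_{t\varphi}\,dt .
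\end{split}
\end{equation}
This formula makes sense for our weights, and we take it as the definition. Let $\J$ be Aubin's functional. We call $\M$ \emph{coercive} if $\M(\varphi)\ge c\inf_{\gamma\in\T^{\mathbb C}}\J(\gamma\cdot\varphi)-C$ for all potentials.

For smooth positive weights, three facts are known. The functional $\M$ is $\T^{\mathbb C}$-invariant \cite{Lah19}. If it is coercive, a $(\vv,\ww\ell)$-cscK metric exists \cite[Theorem B]{JP}. Such a metric minimizes $\M$ \cite[Corollary 1]{Lah23}.

\begin{theorem}\label{t:exist}
If $\M$ is coercive, there is a $\T$-invariant $\varphi\in W^{3,2p}\subset C^{2,1-n/p}$ with $\omega_\varphi>0$ and $F\in W^{2,p}$ that solves the $(\vv,\ww\ell)$-cscK equation. That is, \eqref{system} holds almost everywhere with $(\ww\ell)(\mu_\varphi)$ in place of $\Scal_\vv(\omega_\varphi)$.
\end{theorem}

We need a dual form of the energy--entropy inequality of \cite{DGL}. Write $E=1+\Ent$.

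\begin{lemma}\label{l:ent}
For every potential $\varphi$, every $t\in[0,1]$ and every $\beta\in L^n(m)$,
\begin{gather*}
\int|\varphi|\,|\beta(\mu_{t\varphi})|\,d\nu_{t\varphi}\le C\|\beta\|_{L^n(m)}E(\varphi),\\
\int|\varphi|\big(1+\Lambda_{t\varphi}(\omega_0)\big)d\nu_{t\varphi}\le C(1+\J(\varphi))\le C'E(\varphi).
\end{gather*}
\end{lemma}

\begin{proof}
Integration by parts shows that replacing a factor $\omega_0$ by $\omega_\varphi$ in a mixed Monge--Amp\`ere measure increases the integral of $-\varphi$. So for any potential $\psi$,
\begin{align*}
\int(-\varphi)\,\omega_\psi\wedge\omega_{t\varphi}^{n-1}&\le\int(-\varphi)\,\omega_0\wedge\omega_\varphi^{n-1}+\int(-\psi)(\omega_\varphi-\omega_0)\wedge\omega_\varphi^{n-1}\\
&\le\int(-\varphi-\psi)\,\omega_\varphi^n .
\end{align*}
By Jensen's inequality and Theorem \ref{t:class}(2),
\[
\alpha_0\int(-\psi)\,d\nu_\varphi\le\Ent(\varphi)+\log\int e^{-\alpha_0\psi}d\nu_0\le CE(\varphi),
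\]
and the same holds with $\varphi$ in place of $\psi$.

For the first estimate we may assume that $\beta$ is smooth and positive, with norm $1$. Solve $\omega_\psi^n=\beta(\mu_{t\varphi})^n\omega_{t\varphi}^n$ and use $\beta(\mu_{t\varphi})\,\omega_{t\varphi}^n\le\omega_\psi\wedge\omega_{t\varphi}^{n-1}$. For the second, take $\psi=0$ and use the standard inequalities $\J(\varphi)\le\int(-\varphi)\,d\nu_\varphi\le(n+1)\J(\varphi)+C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exist}]
Choose smooth positive weights with $\vv_j\to\vv$ in $W^{1,2p}$, hence uniformly, and $\ww_j\to\ww$ in $L^p$. Then $\ell_j\to\ell$. Let $\M_j$ be the corresponding energies. Since $\int|\log(\omega_\varphi^n/\omega_0^n)|\,d\nu_\varphi\le E(\varphi)$, formula \eqref{CT} and Lemma \ref{l:ent} give
\[
|\M_j-\M|\le\eps_jE,\qquad\eps_j\to0 .
\]
The first term of \eqref{CT} is at least $cE-C$. Split $\ww\ell$ and $d\vv$ into a bounded part and a part that is small in $L^n(m)$. Lemma \ref{l:ent} then gives $\M\ge cE-C(1+\J)$.

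Call $\varphi$ \emph{reduced} if $\J(\varphi)\le1+\inf_\gamma\J(\gamma\cdot\varphi)$. On reduced potentials, coercivity and the last inequality give $\M\ge cE-C$. For large $j$ we deduce that
\[
\M_j\ge\tfrac c2E-C\ge c'\J-C\qquad\text{on reduced potentials.}
\]
By invariance, $\M_j$ is coercive. There is thus a $(\vv_j,\ww_j\ell_j)$-cscK potential $\varphi_j$, and we may take it to be reduced. Since $\M_j(\varphi_j)\le\M_j(0)\le C$, its entropy is bounded.

Theorems \ref{A} and \ref{B} now apply. Along a subsequence, $\varphi_j\to\varphi$ in $C^2$ and weakly in $W^{3,2p}$, with $\omega_\varphi>0$. Also $F_j\to F$ weakly in $W^{2,p}$ and strongly in $W^{1,2p}$. The maps $\mu_{\varphi_j}$ and $\mu_\varphi$ push measures uniformly comparable to $\nu_0$ forward to $m$. Approximating by continuous functions, we see that $\beta_j\to\beta$ in $L^q(m)$ implies $\beta_j(\mu_{\varphi_j})\to\beta(\mu_\varphi)$ in $L^q(\nu_0)$, for $q<\infty$. We can therefore pass to the limit in \eqref{system}.
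\end{proof}

\appendix

\section{Weights of one variable}\label{s:app}

We prove Lemma \ref{l:drift} in case (ii). Write $\log\vv=\bar f(\langle\cdot,\xi\rangle)$ and $\beta=|\bar f'|$. Put $y=\langle\mu_\varphi,\xi\rangle$ and $y_0=\langle\mu_0,\xi\rangle$. Both functions have the same range $[y_-,y_+]$, and $\nabla y=\nabla^0y_0=-J\xi$. Thus $Z=-\bar f'(y)J\xi$.

\subsection{A Riccati inequality}
Let $\bar m$ be the image of $m$ on $[y_-,y_+]$. By \eqref{H}, $\int\beta^pd\bar m\le C$. The function $y_0$ is Morse--Bott, and its extremal sets are connected complex submanifolds \cite{Ati}, of complex codimensions $k_\pm\in[1,n]$. By the Morse--Bott lemma, the density of $\bar m$ is comparable to $|y-y_\pm|^{k_\pm-1}$ near $y_\pm$. Every other level set disconnects $X$, so it contains a regular point. Hence the density is bounded below on compact subsets of $(y_-,y_+)$. Since $k_\pm\le n<p$, H\"older's inequality gives
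\begin{equation}\label{holder}
|\bar f(t)-\bar f(t')|\le C|t-t'|^{1-n/p}.
\end{equation}

\begin{lemma}\label{l:ric}
There is a smooth function $B$ on $(y_-,y_+)$ with $\|B\|_{L^p(\bar m)}\le C$ such that
\[
B'\ge\beta^2+\lambda B^2-C\lambda^N\qquad\text{for all }\lambda\ge1 .
\]
Moreover $|B|\le C|y-y_\pm|^{\gamma_\pm-1}$ near $y_\pm$, for some $\gamma_\pm\in(0,1)$.
\end{lemma}

\begin{proof}
Choose $\gamma_\pm$ with
\[
1-k_\pm/p<\gamma_\pm<\min(1,\,2-2k_\pm/p).
\]
Let $\varrho>0$ be smooth on $(y_-,y_+)$ and equal to $|y-y_\pm|^{\gamma_\pm-2}$ near $y_\pm$. Let $B$ be the primitive of $\beta^2+\varrho$ that vanishes at the midpoint. Since $p>2$, $B$ is uniformly bounded on compact subintervals.

Consider one endpoint, say $y_-=0$, and drop the indices. H\"older's inequality gives $\int_t^{2t}\beta^2\le Ct^{1-2k/p}$ for small $t$. Summing over dyadic intervals, we get $|B(t)|\le Ct^{\gamma-1}$. This function lies in $L^p(t^{k-1}dt)$ because $\gamma>1-k/p$. Finally, $\lambda B^2\le t^{\gamma-2}$ for $t\le(C\lambda)^{-1/\gamma}$, and $\lambda B^2\le C\lambda^N$ away from such neighbourhoods of the endpoints.
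\end{proof}

\subsection{Proof of Lemma \ref{l:drift} in case (ii)}
We apply the divergence theorem to smooth multiples of $B(y)\nabla y_0$ and $B(y)\nabla y$. At distance $d$ from an extremal set these fields are $O(d^{2\gamma-1})$. Their flux through the tube of radius $d$ is $O(d^{2\gamma+2k-2})$, which tends to $0$. So no boundary term appears.

We have $\langle\nabla y,\nabla y_0\rangle=|\xi|_0^2$, $|dy_0|^2\le S|\xi|_0^2$ and $|\Delta y_0|\le CS$. Therefore
\begin{align*}
\int B'(y)|\xi|_0^2e^\Theta&=-\int B(y)\big(\Delta y_0+\langle d\Theta,dy_0\rangle\big)e^\Theta\\
&\le\int\big(C|B|S+\eps S|d\Theta|^2+\eps^{-1}B^2|\xi|_0^2\big)e^\Theta .
\end{align*}
Since $|Z|_0^2=\beta^2|\xi|_0^2$, Lemma \ref{l:ric} with $\lambda=1/\eps$ gives \eqref{drift1} with $V_\eps=C(|B(y)|+\eps^{-N})$.

For the second inequality, take the Lie derivative of $e^f\omega_\varphi^n=e^F\omega_0^n$ along $-J\xi$. This gives $Ly=\Delta_0y_0+\langle dF,dy\rangle$. Since $|dy|=|\xi|$,
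\begin{align*}
\int B'(y)|\xi|^2\eta^2e^f&=-\int B(y)\big(\eta^2\Delta_0y_0+\eta^2\langle dF,dy\rangle+2\eta\langle d\eta,dy\rangle\big)e^f\\
&\le\int\Big(C|B|\eta^2+\eps\big(|d\eta|^2+|dF|^2\eta^2\big)+2\eps^{-1}B^2|\xi|^2\eta^2\Big)e^f .
\end{align*}
Apply Lemma \ref{l:ric} with $\lambda=2/\eps$, and use $|Z|^2=\beta^2|\xi|^2$ and $1+|\xi|^2\le C\Lambda_0(\omega_\varphi)$. As $K^{-1}\le e^f\le K$, replacing $\eps$ by $\eps/K^2$ gives \eqref{drift2} with a function $V_\eps$ of the same form. \qed

\end{document}
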